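\documentclass[a4paper,reqno,11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\def\Re{\mathrm{Re}\,}
\def\Im{\mathrm{Im}\,}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\d{\mathrm d}
\def\e{\mathrm e}
\def\i{\mathrm i}
\def\s{\sigma}
\def\l{\lambda}
\def\pa{\partial}
\def\Ai{\mathrm{Ai}}
\def\un{\underline\nu}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\br}[1]{\langle #1\rangle}
\newtheorem{theoremintro}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{The left tail of J\'anossy densities of the Airy point process:\\ general thinnings and the optimal range}
\author{Claude}
\date{Autonomous unpublished manuscript}
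\maketitle

\begin{abstract}
We study the left tail of the J\'anossy densities of a thinned Airy point process and of the associated solutions of the cylindrical Korteweg--de\,Vries equation. We prove that the densities decorrelate for every measurable thinning function $\s$ of finite trace. When $-\log(1-\s)$ grows like a power, we compute their asymptotics in the whole region of parameters where decorrelation takes place. Under mild further conditions, we obtain the amplitude and the phase of the oscillations of the solutions. This extends the left tail theorem of Claeys, Glesner, Ruzza, and Tarricone, which concerns analytic log-convex data in a smaller region and leaves the phase undetermined.
\end{abstract}

\section{Introduction}

Gap probabilities of thinned Airy point processes are tau functions of the cylindrical Korteweg--de\,Vries (cKdV) equation \cite{CCR1}. They describe, among other things, the narrow wedge solution of the KPZ equation \cite{ACQ} and the edge of the elliptic Ginibre ensemble at weak non-Hermiticity \cite{BL}. Claeys, Glesner, Ruzza, and Tarricone \cite{CGRT} showed that J\'anossy densities correspond to Darboux transformations of these tau functions. They also found that, far in the left tail, the prescribed particles decouple and each adds an oscillating term to the cKdV solution.

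In this work we determine where this decoupling takes place, and we show that it requires no analyticity, smoothness, or monotonicity of the thinning. We first recall the setting and the known results, and then state our theorems.

\subsubsection*{J\'anossy densities of the thinned Airy point process}

For $X\in\R$ and $T>0$, let $K(\l,\mu)=T^{-1/3}K^{\Ai}(T^{-1/3}(\l+X),T^{-1/3}(\mu+X))$, where $K^\Ai$ is the Airy kernel. We keep each point $\l$ of the corresponding determinantal process independently with probability $\s(\l)$.

\begin{assumption}\label{a1}
The function $\s:\R\to[0,1]$ is measurable and $\int_{-\infty}^0\s(\l)|\l|^{1/2}\d\l<\infty$.
\end{assumption}

This is equivalent to $\int\s(\l)K(\l,\l)\d\l<\infty$, the condition for the thinned process to be finite. For $\un=(\nu_1,\dots,\nu_m)$ with distinct real entries, the J\'anossy density is
\[
J_\s(\un)=J_\s(X,T|\un)=\sum_{n\ge0}\frac{(-1)^n}{n!}\int_{\R^n}\det\bigl(K(\mu_i,\mu_j)\bigr)_{i,j=1}^{n+m}\prod_{i=1}^n\s(\mu_i)\d\mu_i,\qquad \mu_{n+j}:=\nu_j .
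\]
We put $V_\s(\un)=\pa_X^2\log J_\s(\un)$. For smooth $\s$ with polynomial decay at $-\infty$, this is the cKdV solution of \cite[Theorem 3]{CGRT}. We write
\[
w=1-\s,\qquad Q=-\log w,\qquad t=T^{-1/2},\qquad x=-XT^{-1/2},
\]
so that $xt=-X/T$. All limits are taken with $\s$ and $\un$ fixed, and are uniform in $T\ge T_0$ for an arbitrary $T_0>0$.

\subsubsection*{Known results concerning the left tail}

Suppose that $F=1/w$ is entire, nondecreasing and log-convex on $\R$, that $F(\l)-1\sim c'_-\e^{c_-\l}$ at $-\infty$, that $F(\l)=c_+'\e^{c_+\l}(1+O(\e^{-\epsilon\l}))$ at $+\infty$, and that $F(\l)=O(\e^{c_+\Re\l})$ as $\Re\l\to+\infty$. For this class, Charlier, Claeys, and Ruzza \cite{CCR2} obtained the asymptotics of $J_\s(\emptyset)$ and $V_\s(\emptyset)$ as $X/\sqrt T\to-\infty$, extending \cite{CC}. Based on their Riemann--Hilbert analysis, \cite[Theorem 4(ii)]{CGRT} states that, as $X/(T\log^2|X|)\to-\infty$,
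\begin{align}
\frac{J_\s(\un)}{J_\s(\emptyset)}&\sim\Bigl(\frac1\pi\sqrt{|X|/T}\Bigr)^m\prod_{j=1}^m\frac1{1-\s(\nu_j)},\label{oldJ}\\
V_\s(\un)-V_\s(\emptyset)&=\frac1{\sqrt{|X|T}}\sum_{j=1}^m\cos\Bigl(\frac{4|X|^{3/2}}{3T^{1/2}}(1+o(1))-\frac{2|X|^{1/2}}{T^{1/2}}\nu_j(1+o(1))\Bigr)+O(|X|^{-1}).\label{oldV}
\end{align}
A possible extension to $X/T\to-\infty$ is sketched there, and it is stated in \cite[Section 4.4]{CGRT} that decorrelation is lost for $-KT\le X\le-K'T^{1/2}$. Since the phases in \eqref{oldV} are large, that formula does not locate the oscillations. We are not aware of later improvements.

\subsubsection*{New results}

The ratios $J_\s(\un)/J_\s(\emptyset)$ are minors of a kernel $L$, which is entire in both variables (see Proposition \ref{p21}). We set
\[
\varrho_\s=\varrho_\s(X,T)=\frac1{2\pi}\log L(\i,-\i).
\]
We call $\nu$ \emph{regular} if $\s(\nu)<1$ and $\nu$ is a Lebesgue point of $Q$. If $\s$ is continuous, every $\nu$ with $\s(\nu)<1$ is regular. If $Q$ is locally integrable, almost every $\nu$ is regular. Our first result needs no hypothesis at $+\infty$.

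\begin{theoremintro}\label{t1}
Let $\s$ satisfy Assumption \ref{a1} and let $\nu_1,\dots,\nu_m$ be distinct regular points. As $X/T\to-\infty$,
\be\label{decor}
\frac{J_\s(\un)}{J_\s(\emptyset)}\sim\prod_{j=1}^m\frac{J_\s(\nu_j)}{J_\s(\emptyset)} .
\ee
If $Q$ is locally integrable on $\R$, then moreover
\be\label{newJ}
\frac{J_\s(\un)}{J_\s(\emptyset)}\sim\varrho_\s^{\,m}\prod_{j=1}^m\frac1{1-\s(\nu_j)}.
\ee
If $\liminf_{\l\to+\infty}Q(\l)/\l>0$, both statements hold in the larger region $X/\sqrt T\to-\infty$.
\end{theoremintro}

To evaluate $\varrho_\s$ we distinguish two behaviors as $\l\to+\infty$, each with its own \emph{left tail region}.
\begin{itemize}
\item[(A)] $Q(\l)\sim c\l^\alpha$ with $c>0$ and $\alpha\ge1$. The region is $X/\sqrt T\to-\infty$, and we put
\[
\varrho_*=\frac{t\sqrt{a_*}}\pi+\frac{(2\alpha-1)c\kappa_\alpha}{4\pi}\int_1^{a_*}b^{\alpha-2}\d b,\qquad ta_*+c\kappa_\alpha a_*^{\alpha-1/2}=x,\qquad \kappa_\alpha=\frac{\Gamma(\alpha+1)}{\sqrt\pi\,\Gamma(\alpha+\frac12)}.
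\]
\item[(B)] $Q(\l)=O(\l^\alpha)$ with $\alpha<1$. The region is $X/T\to-\infty$, and we put $\varrho_*=\frac1\pi\sqrt{|X|/T}$.
\end{itemize}

\begin{theoremintro}\label{t2}
Let $\s$ satisfy Assumption \ref{a1}, let $Q$ be integrable on every half-line $(-\infty,B)$, and assume (A) or (B). Then $\varrho_\s\sim\varrho_*$ in the left tail region. In particular, if $Q(\l)\sim c\l$ and the $\nu_j$ are regular, then
\be\label{lin}
\frac{J_\s(\un)}{J_\s(\emptyset)}\sim\Bigl(\frac1\pi\sqrt{\frac{|X|}T}+\frac c{2\pi^2}\log\frac{X^2}T\Bigr)^m\prod_{j=1}^m\frac1{1-\s(\nu_j)}\qquad\text{as }\frac X{\sqrt T}\to-\infty .
\ee
The regions are optimal. For every large $K$, the ratio $J_\s(\un)/J_\s(\emptyset)$ is bounded on $X\ge-K\sqrt T$ in case (A) and on $X\ge-KT$ in case (B). On the boundary curve, \eqref{decor} fails for $m=2$ if $\nu_2$ is close to a regular point $\nu_1$.
\end{theoremintro}

\begin{remark}
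By \eqref{lin}, the region $X/(T\log^2|X|)\to-\infty$ is exactly where \eqref{oldJ} is true. Decorrelation goes on well beyond it, including the part of $-KT\le X\le-K'T^{1/2}$ where $X/\sqrt T\to-\infty$.
\end{remark}

\begin{remark}\label{r32}
For fixed $T$ the critical exponent is $3/2$. Under the integrability condition of Theorem \ref{t2}, formula \eqref{oldJ} holds whenever $Q(\l)=o(\l^{3/2})$, and it fails if $Q(\l)\sim c\l^\alpha$ with $\alpha\geq 3/2$.
\end{remark}

We turn to the cKdV solutions. A \emph{profile} is a real function $Q_0\in C^\infty(\R)$ satisfying (A) or (B), such that for every $j\ge0$ the derivative $Q_0^{(j)}$ is $O(\l^{\alpha-j})$ at $+\infty$ and decays faster than any power at $-\infty$.

\begin{assumption}\label{a2}
Assumption \ref{a1} holds, and $Q=Q_0+h$, where $Q_0$ is a profile and $h$ is bounded and $O(\l^{-\delta})$ at $+\infty$ for some $\delta>0$. The function $Q$ is Dini continuous at $\nu_1,\dots,\nu_m$.
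\end{assumption}

This contains the class of \cite{CCR2,CGRT}, with $Q_0=\log(1+c_+'\e^{c_+\l})$. It also contains discontinuous functions such as $\frac12 1_{(0,\infty)}$ (for $\nu_j\neq0$), and the error function weight of \cite{BL}, for which $\alpha=2$. Given a profile, let
\[
Y(b)=\frac1\pi\int_{-\infty}^b\frac{Q_0'(s)\,\d s}{\sqrt{b-s}},\qquad \xi(b)=tb+Y(b).
\]
In the left tail region the equation $\xi(a)=x$ has a unique solution $a$. For $\l<a$ we put
\be\label{theta}
\theta(\l)=\int_\l^a\sqrt{b-\l}\,\xi'(b)\d b,\qquad \rho(\l)=-\frac{\theta'(\l)}\pi=\frac1{2\pi}\int_\l^a\frac{\xi'(b)\,\d b}{\sqrt{b-\l}}.
\ee
We also write $\mathsf Hh(\nu)=\frac1{2\pi}\,\mathrm{p.v.}\!\int_\R\frac{h(s)}{\nu-s}\d s$.

\begin{theoremintro}\label{t3}
Under Assumption \ref{a2}, in the left tail region, we have $\rho(\nu_j)\sim\varrho_*$ and
\begin{align*}
\frac{J_\s(\un)}{J_\s(\emptyset)}&=(1+O(\mathcal E))\prod_{j=1}^m\frac{\rho(\nu_j)}{1-\s(\nu_j)},\\
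V_\s(\un)-V_\s(\emptyset)&=\frac1{\pi T}\sum_{j=1}^m\frac{\cos\bigl(2\theta(\nu_j)+2\mathsf Hh(\nu_j)\bigr)+O(\mathcal E)}{\rho(\nu_j)},
\end{align*}
where $\mathcal E\to0$. If $h=0$ one can take $\mathcal E=\varrho_*^{-1}+(x\sqrt a)^{-1/3}+a^{-1}$, which is $O(\varrho_*^{-1})$ for $\alpha\le3/2$.
\end{theoremintro}

\begin{example}\label{ex}
Take $\s$ in the class of \cite{CGRT}, with $c_+=c$ and, after a translation, $c_+'=1$. Then $ta_*+\frac{2c}\pi\sqrt{a_*}=x$, and with $\l_+=\max(\l,0)$ the phase is
\[
\theta(\nu)+\mathsf Hh(\nu)=\frac{2t}3(a_*-\nu)^{3/2}+\frac c\pi\Bigl(a_*-\frac\nu2-\frac\nu2\log\frac{4a_*}{|\nu|}\Bigr)+\mathsf H(Q-c\l_+)(\nu)+o(1).
\]
In the KPZ case $\s(\l)=(1+\e^{-\l})^{-1}$ we may take $h=0$. The error for $V_\s$ in Theorem \ref{t3} is then $O(|X|^{-1})$ throughout $X/\sqrt T\to-\infty$. For $h\ne0$ we only show that the error is small compared with the amplitude.
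\end{example}

\subsubsection*{Methodology and outline}

We do not analyze a Riemann--Hilbert problem. In Section \ref{s2} we view $L$ as the reproducing kernel of a space of entire functions with weight $w$, so that $1/L(\nu,\nu)$ is a Christoffel function.

In Section \ref{s3} we build entire approximations to the wave functions. The $g$-function generalizes that of \cite{CC,CCR2}. The construction is a form of the discretization of equilibrium measures in \cite{T}, and we estimate it by $\bar\pa$ extensions in the spirit of \cite{MM}. In Section \ref{s4} we compare the approximations with the true wave functions and prove Theorem \ref{t3}. The comparison is related to the classical one between orthogonal polynomials for two weights \cite{Sz}, and it is closed by an induction on scales.

Theorems \ref{t1} and \ref{t2} are proved in Section \ref{s5}. Theorem \ref{t1} is an analogue of the M\'at\'e--Nevai--Totik theorem \cite{MNT}, and the use of normal families and Paley--Wiener spaces follows Lubinsky \cite{Lu}. Related results for Krein systems, half-line Schr\"odinger operators, and canonical systems are in \cite{G1,E,ELS}. Estimates at non-real points for weights with divergent logarithmic integral are in \cite{G2}. Those works concern a fixed chain of spaces with a regular endpoint, whereas our spaces consist of functions of order $3/2$ and vary with $T$.

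\section{Preliminaries on the kernel $L$}\label{s2}

We write $\br z=(1+|z|^2)^{1/2}$ and $\|f\|_w^2=\int_\R|f|^2w\,\d\l$. Powers are principal, and on $\R$ we take boundary values from above. For two-component vectors we put $[\mathbf f,\mathbf g]=f_2g_1-f_1g_2$, which is invariant under $\mathrm{SL}_2$. Let
\[
\mathcal A(z)=\mathcal A(z;x)=t^{1/6}\Ai(t^{2/3}z-t^{-1/3}x),\qquad \mathbf A=(\mathcal A,\pa_x\mathcal A)^\top .
\]
Then
\[
K(z,\l)=\int_{-\infty}^x\mathcal A(z;r)\mathcal A(\l;r)\d r=\frac{[\mathbf A(z),\mathbf A(\l)]}{z-\l}.
\]
The transform with kernel $\mathcal A(\l;r)$ is unitary on $L^2(\R)$. Let $\mathcal H$ be the image of $L^2(-\infty,x)$. It increases with $x$ and consists of entire functions of order at most $3/2$. The orthogonal projection $\mathcal K$ onto $\mathcal H$ has kernel $K$.

\begin{proposition}\label{p21}
Under Assumption \ref{a1}, the norm $\|\cdot\|_w$ is equivalent to the $L^2$ norm on $\mathcal H$. Let $L$ be the reproducing kernel of $(\mathcal H,\|\cdot\|_w)$, so that
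\be\label{extr}
f(z)=\int_\R L(z,\l)f(\l)w(\l)\d\l\quad(f\in\mathcal H),\qquad L(z,\bar z)=\max_{f\in\mathcal H,\ \|f\|_w=1}|f(z)|^2 .
\ee
Then $J_\s(\un)=J_\s(\emptyset)\det(L(\nu_i,\nu_j))_{i,j=1}^m$. There is a real entire vector $\mathbf u=(u_1,u_2)^\top$ such that $\mathbf u=\mathbf A+\mathcal K(\s\mathbf u)$ and
\be\label{CD}
L(z,\l)=\frac{[\mathbf u(z),\mathbf u(\l)]}{z-\l},\qquad\pa_xL(z,\l)=u_1(z)u_1(\l),\qquad\pa_xu_1=u_2+pu_1,
\ee
where $p=\int\s\mathcal Au_1\,\d\l=-\pa_x\log J_\s(\emptyset)$.
\end{proposition}

\begin{proof}
The operator $\mathcal K\s\mathcal K$ is trace class and lies between $0$ and $1$. An eigenfunction with eigenvalue $1$ would be entire and vanish almost everywhere on $\{\s<1\}$, a set of positive measure. So the norms are equivalent and $\mathcal R=(1-\sqrt\s\mathcal K\sqrt\s)^{-1}$ exists. The operator $\mathcal L=(1-\mathcal K\s)^{-1}\mathcal K=\mathcal K+\mathcal K\sqrt\s\mathcal R\sqrt\s\mathcal K$ satisfies $\mathcal L(wf)=f$ on $\mathcal H$, so its kernel is $L$. This is the kernel of the conditional ensemble of \cite{CG}. The factorization of $J_\s(\un)$ is \cite[Proposition 2.4]{CGRT}, whose proof uses only the trace class property and the existence of $\mathcal R$.

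By Assumption \ref{a1}, $\sqrt\s\mathbf A\in L^2$, and we set $\mathbf u=\mathbf A+\mathcal K\sqrt\s\mathcal R\sqrt\s\mathbf A$. For compactly supported $\s$, the first formula in \eqref{CD} is the resolvent formula for integrable kernels \cite{IIKS}. It extends to our case by truncating $\s$, because $\sqrt\s\mathcal K\sqrt\s$ then converges in trace norm and $\sqrt\s\mathbf A$ converges in $L^2$. Finally, $x\mapsto\sqrt\s\mathcal A$ is $C^1$ with values in $L^2$, and $\pa_x\mathcal K=\mathcal A\otimes\mathcal A$. Differentiating $\mathcal R$ gives the remaining formulas.
\end{proof}

Since $\Im(u_2(z)\overline{u_1(z)})=L(z,\bar z)\Im z$, the ratio $u_2/u_1$ maps $\C_+$ into itself. Hence $u_1$ and $L(\cdot,\l)$, for $\l\in\R$, have only real zeros. By Hadamard's factorization, the modulus of a real entire function of order less than $2$ with real zeros increases along vertical lines away from $\R$. Applying this to $L(\cdot,\l)$ and using \eqref{extr}, we obtain
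\be\label{mono}
L(\l+\i y,\l-\i y)\ge L(\l,\l).
\ee

Let $\phi(z)=-\frac23t(z-x/t)^{3/2}$, $\mathcal B=t^{1/6}(\mathrm{Bi}-\i\Ai)(t^{2/3}z-t^{-1/3}x)$, and $\mathbf B=(\mathcal B,\pa_x\mathcal B)^\top$. On $\R$ we have $\mathbf A=-\Im\mathbf B$. For fixed $x,t$, as $z\to\infty$ in $\overline{\C_+}$,
\be\label{airy}
\mathbf B=\frac{\e^{-\phi}}{\sqrt\pi}\binom{z^{-1/4}(1+O(1/z))}{-z^{1/4}(1+O(1/z))},\qquad
\mathbf A=\frac{\e^{\phi}}{2\sqrt\pi}\binom{z^{-1/4}(1+O(1/z))}{z^{1/4}(1+O(1/z))}.
\ee
The second formula holds for $\arg z\le\pi/2$, and as an upper bound up to a constant for the other arguments. In particular, the functions $K(\cdot,\mu)$, $\mu\in\R$, which span a dense subspace of $\mathcal H$, satisfy
\be\label{growth}
f(z)=O(|z|^{-3/4}\e^{\Re\phi(z)}),\qquad z\to\infty,\ z\in\overline{\C_+}.
\ee

\begin{lemma}\label{l22}
Every real entire function satisfying \eqref{growth} belongs to $\mathcal H$.
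\end{lemma}

\begin{proof}
Clearly $f\in L^2(\R)$. For $r>x$ we have $f(z)\mathcal B(z;r)=O(|z|^{-1}\e^{-(r-x)\Re\sqrt z})$ in $\overline{\C_+}$. Closing the contour gives $\int_{-R}^Rf\,\mathcal B(\cdot;r)\d\l\to0$. Taking imaginary parts, we see that the transform of $f$ vanishes for $r>x$.
\end{proof}

\section{Approximate wave functions}\label{s3}

We fix a profile $Q_0$, put $w_0=\e^{-Q_0}$ and $\varrho=\varrho_*$, and work far enough in the left tail region. In case (B) we may assume $\alpha>1/2$. Constants depend only on $Q_0$ and $T_0$, and statements about a point $\nu$ are uniform on compact sets.

\subsection{The $g$-function}

Let $\omega(b)=\br b^{\alpha-3/2}$ for $b\ge0$ and $\omega(b)=\br b^{-2}$ for $b\le0$. For large $b$, split the integral defining $Y$ smoothly near $s=b/2$, and integrate by parts in the left piece. This gives
\be\label{Ybound}
|Y^{(j+1)}(b)|\le C_j\,\omega(b)\br b^{-j},\qquad j\ge0,
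\ee
the bound for $b\le 1$ being immediate. In case (A), $b^{-\alpha}Q_0(bs)\to cs_+^\alpha$ locally uniformly, and with all derivatives on compact subsets of $(0,\infty)$. Therefore $Y(b)\sim c\kappa_\alpha b^{\alpha-1/2}$ and $Y'(b)\sim(\alpha-\frac12)c\kappa_\alpha b^{\alpha-3/2}$. In case (B), $Y'(b)=o(b^{-1/2})$, so $\xi'\ge t/2$ on $[Ct^{-2},\infty)$, while $\xi\le C'/t=o(x)$ to the left of this half-line.

In both cases $a$ is therefore unique. We have $a\sim a_*$ in case (A) and $a\sim x/t$ in case (B), and
\be\label{xi}
a\to\infty,\qquad \xi'>0\text{ on }[a/2,\infty),\qquad\xi'\asymp x/a\text{ on }[a/2,2a],\qquad\rho(\nu)\sim\varrho\asymp t\sqrt a+\int_1^ab^{\alpha-2}\d b .
\ee
Put $N=x\sqrt a$, so that $N\gtrsim a+\varrho$. For $\l<a$ let
\[
d(\l)=\frac{\br\l(a-\l)}{\br\l+a-\l}\asymp\min(\br\l,a-\l).
\]

\begin{lemma}\label{l31}
We have $\rho(\l)\gtrsim\varrho\br\l^{-1/2}$ for $\l\le a/2$, and $\rho(\l)\asymp\frac xa\sqrt{a-\l}$ for $a/2\le\l<a$. Moreover, $|\rho^{(j)}|\le C_j\rho\,d^{-j}$ on $(-\infty,a)$.
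\end{lemma}

\begin{proof}
Let $\Omega(\l)=\int_\l^a\omega(b)(b-\l)^{-1/2}\d b$. We claim that $\rho\asymp t\sqrt{a-\l}+\Omega$.

In case (A), $Y'\asymp\omega$ on some half-line $[B,\infty)$. For $\l<B$, the range $b<B$ contributes $O(\br\l^{-1/2})$ to $\Omega$. The range $b>B$ contributes at least a constant times $\br\l^{-1/2}\int_B^ab^{\alpha-2}\d b$, which is much larger. In case (B), $\Omega=O(1)$ for $\l\le a/2$ and $\Omega=O(a^{\alpha-3/2}\sqrt{a-\l})$ for $\l\ge a/2$. Thus $\Omega=o(t\sqrt{a-\l})$, because $t\sqrt a\to\infty$. This proves the claim. The first two statements follow, using also $\Omega(\l)\ge\int_\l^ab^{\alpha-2}\d b$ for $\l\ge1$.

For the derivatives, split $\int_\l^aY'(b)(b-\l)^{-1/2}\d b$ by a smooth cutoff at $b-\l\asymp d$. In the near piece, substitute $b=\l+s$ and differentiate $Y'$. In the far piece, differentiate the kernel. By \eqref{Ybound}, both results are $O(\Omega d^{-j})$.
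\end{proof}

Define $\ell$ by $\theta(a-2\ell)=\pi/8$. Then $\ell\asymp aN^{-2/3}$, and Lemma \ref{l31} gives
\be\label{rhod}
\rho d\gtrsim\varrho\br\l^{1/2}\quad(\l\le a/2),\qquad\rho d\asymp\bigl((a-\l)/\ell\bigr)^{3/2}\quad(a/2\le\l<a).
\ee
For $z\in\C\setminus(-\infty,a]$ let
\[
g(z)=-\frac23t(z-a)^{3/2}+\int_{-\infty}^a\sqrt{z-b}\,Y'(b)\d b .
\]
Abel's inversion formula gives $\int_{-\infty}^\l\sqrt{\l-b}\,Y'(b)\d b=\frac12Q_0(\l)$. Hence
\be\label{gb}
g(\l)=\tfrac12Q_0(\l)+\i\theta(\l)\quad(\l<a),\qquad g(\l)=\tfrac12Q_0(\l)-\int_a^\l\sqrt{\l-b}\,\xi'(b)\d b\quad(\l>a).
\ee
For fixed $x,t$, the condition $\xi(a)=x$ yields, uniformly as $z\to\infty$ in $\overline{\C_+}$,
\be\label{ginf}
g(z)=\phi(z)+p_0z^{-1/2}+O(|z|^{-3/2}),\qquad p_0=\frac{x^2}{4t}-\frac{ta^2}4-\frac12\int_{-\infty}^abY'(b)\d b .
\ee
Next, $2g''(z)=-\xi'(a)(z-a)^{-1/2}+\int_{-\infty}^aY''(b)(z-b)^{-1/2}\d b$ is $O(\varrho)$ on bounded subsets of $\overline{\C_+}$. Therefore, for bounded $\zeta\in\overline{\C_+}$,
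\be\label{gloc}
g(\nu+\zeta/\rho(\nu))=\tfrac12Q_0(\nu)+\i\theta(\nu)-\i\pi\zeta+O(1/\varrho).
\ee
Finally, $\Re g(\i)\sim\pi\varrho$, because $\Re\sqrt{\i-b}\sim\frac12b^{-1/2}$ as $b\to+\infty$.

\begin{lemma}\label{hardy}
Let $\s$ satisfy Assumption \ref{a1}, and suppose that $Q\le Q_0+k$ on $(-\infty,a]$ with $k\ge0$. Let $P[k]$ be the Poisson integral of $k$ in $\C\setminus(-\infty,a]$. Then
\[
L(z,\bar z)\le|\Im z|^{-1}\exp\bigl(2\Re g(z)+P[k](z)\bigr).
\]
\end{lemma}

\begin{proof}
It suffices to bound $|f(z)|^2$ for $f$ in the span of the $K(\cdot,\mu)$ with $\|f\|_w=1$. Put $z=a+\zeta^2$. By \eqref{growth} and \eqref{ginf}, $F(\zeta)=\zeta^{1/2}f(z)\e^{-g(z)}$ is bounded and analytic for $\Re\zeta>0$. By \eqref{gb}, $\int_{\i\R}|F|^2\e^{-k}|\d\zeta|\le1$. The Poisson inequality for $\log|F|^2$ and Jensen's inequality give $|F(\zeta)|^2\le\e^{P[k](z)}/(\pi\Re\zeta)$. It remains to note that $2|\zeta|\Re\zeta\ge|\Im z|$.
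\end{proof}

\subsection{Construction of entire functions}

Let
\[
\varepsilon(z)=\frac\ell{\ell+|z-a|}+\frac1{\varrho^2\br z},\qquad\Phi_\gamma(z)=\frac{(z-a)^\gamma\e^{g(z)}}{2\sqrt\pi},\qquad\gamma=\pm\tfrac14 .
\]

\begin{proposition}\label{p33}
There are real entire functions $U_{\pm1/4}$ with the following properties.
\begin{itemize}
\item[(a)] $|U_\gamma(z)|\le C(\ell+|z-a|)^\gamma\e^{\Re g(z)}$ for all $z$.
\item[(b)] $U_\gamma(\l)\sqrt{\pi w_0(\l)}=(a-\l)^\gamma\cos(\theta(\l)+\pi\gamma)\,(1+O(\varepsilon(\l)))$ for $\l\le a-3\ell$.
\item[(c)] $U_\gamma=\Phi_\gamma\,(1+O(\varepsilon))$ on $[a+3\ell,\infty)$ and on $\i[1,\infty)$.
\item[(d)] For $|\zeta|\le1$,
\[
a^{-\gamma}\sqrt{\pi w_0(\nu)}\,U_\gamma(\nu+\zeta/\rho(\nu))=\cos(\theta(\nu)+\pi\gamma-\pi\zeta)+O(\varrho^{-1}+N^{-2/3}+a^{-1}).
\]
\end{itemize}
\end{proposition}

\begin{proof}
Put $\vartheta=\theta+\pi\gamma$, so that $\Phi_\gamma=|\Phi_\gamma|\e^{\i\vartheta}$ on $(-\infty,a)$. Extend $\vartheta$ by
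\[
\tilde\vartheta(s+\i y)=\sum_{j=0}^5\vartheta^{(j)}(s)\frac{(\i y)^j}{j!},\qquad q=\e^{-2\i\tilde\vartheta}.
\]
By Lemma \ref{l31}, there is a small $\epsilon_0>0$ such that, for $s\le a-\ell$ and $0\le y\le\epsilon_0d(s)$,
\[
|q|\le\e^{-\pi\rho y},\qquad|\bar\pa\tilde\vartheta|\lesssim\rho\,(y/d)^5 .
\]
Here $\rho$ and $d$ are evaluated at $s$. If $s\ge a-2\ell$, then $|\vartheta(s)|\le3\pi/8$, so we may also assume that $|1+q|\gtrsim1$ there.

Let $\chi$ be a smooth cutoff equal to $1$ on $(-\infty,a-2\ell]$ and to $0$ on $[a-\ell,\infty)$, with $\chi'=O(1/\ell)$. Let $\chi_1$ be a fixed cutoff equal to $1$ on $[0,\epsilon_0/2]$ and to $0$ on $[\epsilon_0,\infty)$. Define
\[
\psi(s+\i y)=\chi(s)\,\chi_1(y/d(s))\log(1+q)\quad(y>0),\qquad\psi(\bar z)=\overline{\psi(z)}.
\]
We have
\[
|\bar\pa\log(1+q)|\lesssim\frac{\rho\,(y/d)^5}{\e^{\pi\rho y}-1}\lesssim d^{-1}(\rho d)^{-4}.
\]
The terms with derivatives of the cutoffs obey the same bound. Indeed, $\rho d\asymp1$ on the support of $\chi'$, and $q$ is exponentially small in $\rho d$ on the support of $\chi_1'$. By \eqref{rhod}, $|\bar\pa\psi(\zeta)|\lesssim\varrho^{-4}\br\zeta^{-3}$ for $\Re\zeta\le a/2$, and $|\bar\pa\psi(\zeta)|\lesssim\ell^6(\ell+|\zeta-a|)^{-7}$ otherwise. Hence
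\[
E(z)=\frac1\pi\int_\C\frac{\bar\pa\psi(\zeta)}{z-\zeta}\,\d A(\zeta)=O(\varepsilon(z)).
\]
The function $E$ is continuous on $\C$ and real on $\R$, and $\psi-E$ is analytic off $\R$. To correct the argument near $a$, let
\[
W(z)=-\frac1\pi\int_{a-2\ell}^a\frac{(1-\chi(s))\vartheta(s)}{s-z}\d s .
\]
The density has Lipschitz constant $O(1/\ell)$, vanishes at $a-2\ell$, and equals $\pi\gamma$ at $a$. So $W=-\gamma\log((z-a)/\ell)+O(1)$ for $|z-a|\le3\ell$, and $W=O(\varepsilon)$ elsewhere.

Set $U_\gamma=\Phi_\gamma\exp(\psi-E+W)$. This function is analytic off $\R$, symmetric under conjugation, and bounded near $a$. Its boundary values on $\R\setminus\{a\}$ are continuous and real:
\begin{itemize}
\item on $(-\infty,a-2\ell]$ we have $\Phi_\gamma\e^\psi=2|\Phi_\gamma|\cos\vartheta$, and $W$ is real;
\item on $(a-2\ell,a)$ the argument is $\vartheta-\chi\vartheta-(1-\chi)\vartheta=0$;
\item on $(a,\infty)$ all factors are positive.
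\end{itemize}
So $U_\gamma$ is entire. Properties (a)--(c) follow from the bounds on $E$ and $W$ and from $|\e^\psi|\le2$. Property (d) follows from \eqref{gloc} and from $\tilde\vartheta(\nu+\zeta/\rho(\nu))=\vartheta(\nu)-\pi\zeta+O(1/\varrho)$.
\end{proof}

\section{Oscillatory asymptotics}\label{s4}

In this section $Q=Q_0+h$ satisfies Assumption \ref{a2}, and constants may also depend on $h$. Since $Q$ is bounded on $(-\infty,0]$, Assumption \ref{a1} implies $\int_{-\infty}^0|h|\br\l^{1/2}\d\l<\infty$. We denote by $\mathcal E$ any quantity that tends to $0$, and that is $O(\varrho^{-1}+N^{-1/3}+a^{-1})$ when $h=0$.

\subsection{An exact identity}

Let $\mathbf u_0=(U_{-1/4},U_{1/4})^\top$, and define
\[
\mathbf B_0=\frac{\e^{-g}}{\sqrt\pi}\binom{(z-a)^{-1/4}}{-(z-a)^{1/4}},\qquad\mathbf n=-\Im\mathbf B_0|_\R,\qquad\mathbf e=w\mathbf u_0-\mathbf n .
\]
By \eqref{gb}, $\mathbf n=0$ on $(a,\infty)$. On $(-\infty,a)$ its components are $\sqrt{w_0/\pi}\,(a-\l)^\gamma\cos(\theta+\pi\gamma)$, with $\gamma=-\frac14$ and $\gamma=\frac14$ respectively. Put
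\[
D=\mathrm{diag}(a^{1/4},a^{-1/4}),\qquad G_1=\Bigl(\frac a{|a-\l|}\Bigr)^{1/4},\qquad G=G_1+G_1^{-1}.
\]
Proposition \ref{p33} gives
\be\label{ebound}
|D\mathbf u_0|\sqrt w\le CG,\qquad\frac{|D\mathbf e|}{\sqrt w}\le G\eta,\qquad\eta:=2\sinh(|h|/2)1_{\l<a}+C\varepsilon,
\ee
and the same bounds hold for the first components with $G_1$ in place of $G$. For $\l\ge a+2\ell$ we used that the last integral in \eqref{gb} is $\gtrsim\sqrt{(\l-a)/\ell}$, by \eqref{xi}. Direct integration gives
\be\label{ints}
\frac1a\int_\R G^2\eta^2\,\d\l+\frac1a\int_\R G_1^2\eta\,\d\l+\int_{|\l|\ge a/8}\frac{G^2\eta}{|\l|}\,\d\l\le\mathcal E .
\ee
Indeed, the first term of $\varepsilon$ contributes $O(\sqrt{\ell/a})=O(N^{-1/3})$, and the second contributes $O(\varrho^{-2})$. The contribution of $h$ is $o(1)$, by its decay at $+\infty$ and its integrability at $-\infty$.

\begin{lemma}\label{l41}
Let $\mathsf S=\left(\begin{smallmatrix}1&0\\p_0&1\end{smallmatrix}\right)$. Then
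\be\label{ident}
\mathbf u_0(z)-\mathsf S\mathbf u(z)=\int_\R L(z,\l)\mathbf e(\l)\d\l,\qquad p_0-p=\int_\R u_1e_1\,\d\l .
\ee
\end{lemma}

\begin{proof}
Here $x,t$ are fixed, and estimates refer to $z\to\infty$. By \eqref{airy} and \eqref{ginf},
\[
\mathbf B_0-\mathsf S\mathbf B=O(|z|^{-3/4}\e^{-\Re\phi})\quad\text{in }\overline{\C_+}.
\]
Hence $\mathbf n-\mathsf S\mathbf A\in L^2$. For $f=K(\cdot,\mu)$, closing the contour gives $\int f(\mathbf B_0-\mathsf S\mathbf B)\d\l=0$. Taking imaginary parts, we see that $\mathbf n-\mathsf S\mathbf A$ is orthogonal to $\mathcal H$ in $L^2(\R)$. So is $w\mathbf u-\mathbf A=(\mathcal K-1)(\s\mathbf u)$.

Next, $(\mathbf u_0-\mathsf S\mathbf A)\e^{-\phi}$ is $O(|\l|^{-3/4})$ on $\R$. At $+\infty$ this follows from Proposition \ref{p33}(c). At $-\infty$ it follows from part (b) and the bound on $\mathbf n-\mathsf S\mathbf A$. By part (a), this function grows at most polynomially in $\C_+$, so the Phragm\'en--Lindel\"of principle extends the bound to $\C_+$. By Lemma \ref{l22}, the components of $\mathbf u_0-\mathsf S\mathbf A$ lie in $\mathcal H$, and hence so do those of $\mathbf u_0-\mathsf S\mathbf u$. We have shown that $w(\mathbf u_0-\mathsf S\mathbf u)-\mathbf e$ is orthogonal to $\mathcal H$, so \eqref{extr} gives the first identity.

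Now let $z\to\i\infty$. Since $\s u_j\mathbf A$ is integrable, the equation $\mathbf u=\mathbf A+\mathcal K(\s\mathbf u)$ gives
\[
u_1/\mathcal A=1+pz^{-1/2}+o(z^{-1/2}),\qquad u_2/\mathcal A\sim z^{1/2}.
\]
By \eqref{ginf} and part (c), $U_{-1/4}/\mathcal A=1+p_0z^{-1/2}+O(z^{-1})$. By \eqref{ebound} and the first identity, $u_1e_1$ is integrable, and $u_2e_1$ is the sum of an integrable function and an $O(\br\l^{-1})$ term. So \eqref{CD} gives
\[
\frac1{\mathcal A(z)}\int L(z,\l)e_1(\l)\d\l=z^{-1/2}\int u_1e_1\,\d\l+o(z^{-1/2}).
\]
Comparing coefficients proves the second identity.
\end{proof}

Write $\mathbf v=D\mathsf S\mathbf u$, $\mathbf v_0=D\mathbf u_0$, and $\hat{\mathbf e}=D\mathbf e$. Then $(z-\l)L(z,\l)=[\mathbf v(z),\mathbf v(\l)]$. The integral of $L$ against $\hat{\mathbf e}$ is the orthogonal projection of $\hat{\mathbf e}/w$ onto $\mathcal H$ in $L^2(w)$. Hence \eqref{ebound}, \eqref{ints} and \eqref{ident} give
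\be\label{global}
\|\mathbf v-\mathbf v_0\|_w^2\le\int\frac{|\hat{\mathbf e}|^2}w\le a\mathcal E,\qquad\frac{|p-p_0|}{\sqrt a}\le\frac1a\int|v_1\hat e_1|\le\mathcal E,\qquad\int_{|\l|\ge a/8}\frac{|\mathbf v||\hat{\mathbf e}|}{|\l|}\le\mathcal E .
\ee
In the last two bounds we wrote $\mathbf v=\mathbf v_0+(\mathbf v-\mathbf v_0)$ and used the Cauchy--Schwarz inequality.

\subsection{Induction on scales}

For $R\in2^{\mathbb Z}$ let $I_R=[\nu-R,\nu+R]$, and put
\[
\|h\|_\nu=\sum_{R\in2^{\mathbb Z}}\Bigl(\frac1R\int_{I_R}h^2\,\d\l\Bigr)^{1/2}.
\]

\begin{proposition}\label{p42}
For every $H>0$ there are $\epsilon_*,C_*>0$, depending only on $H$, with the following property. If $|h|\le H$, $h(\nu)=0$ and $\|h\|_\nu\le\epsilon_*$, then for $|\zeta|\le1$,
\[
\left|\sqrt{\pi w(\nu)}\,\mathbf v\Bigl(\nu+\frac\zeta{\rho(\nu)}\Bigr)-\binom{\cos(\theta(\nu)-\frac\pi4-\pi\zeta)}{\cos(\theta(\nu)+\frac\pi4-\pi\zeta)}\right|\le C_*\|h\|_\nu+\mathcal E .
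\]
For $h=0$ this is uniform for $\nu$ in compact sets.
\end{proposition}

\begin{proof}
In this proof $C_1,C_2,\dots$ depend only on $H$, and $\rho=\rho(\nu)$. Choose powers of two $r\in[2/\rho,4/\rho)$ and $R_1\in(a/4,a/2]$. For powers of two $R$ between $r$ and $R_1$, let
\[
\mu(R)^2=\frac1R\int_{I_R}|\mathbf v|^2w,\qquad\epsilon(R)^2=\frac1R\int_{I_R}\frac{|\hat{\mathbf e}|^2}w,\qquad\Delta=\sum_{R=r}^{R_1}\epsilon(R)+\int_{\R\setminus I_{R_1}}\frac{|\mathbf v||\hat{\mathbf e}|}{|\l-\nu|}.
\]
On $I_{R_1}$ we have $G\le3$. There are $O(\log N)$ scales, so $\varepsilon$ contributes $O(N^{-2/3}\log N+\varrho^{-2}\log\varrho)$ to the sum. With \eqref{ebound} and \eqref{global}, this gives
\[
\Delta\le C_1\|h\|_\nu+\mathcal E .
\]
By Proposition \ref{p33}(b), there is $C_2\ge1$ such that $2|\mathbf v_0|^2w\le C_2^2$ on $I_{R_1}$. We choose $\epsilon_*$ so that eventually $\Delta\le1/(32C_2)$.

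We claim that $\mu(R)\le4C_2$ at every scale. For $R=R_1$ this follows from \eqref{global}. Suppose it holds at all scales from $R$ up to $R_1$. Decompose $\R\setminus I_R$ into dyadic annuli and use $|L(z,\l)|\le|\mathbf v(z)||\mathbf v(\l)|/|z-\l|$. For $|z-\nu|\le R/2$ we get
\be\label{far}
\Bigl|\int_{\R\setminus I_R}L(z,\l)\hat{\mathbf e}(\l)\d\l\Bigr|\le2|\mathbf v(z)|\int_{\R\setminus I_R}\frac{|\mathbf v||\hat{\mathbf e}|}{|\l-\nu|}\le16C_2\Delta\,|\mathbf v(z)|\le\tfrac12|\mathbf v(z)| .
\ee
The integral over $I_R$ is a projection, so its norm in $L^2(w)$ is at most $\sqrt R\,\epsilon(R)$. Taking norms over $I_{R/2}$ in \eqref{ident}, we find
\[
\mu(R/2)\le C_2+\sqrt2\,\Delta+\tfrac12\mu(R/2).
\]
This proves the claim.

Now let $|z-\nu|\le1/\rho$. Lemma \ref{hardy} with $k=H$, formula \eqref{gloc}, and the sub-mean value inequality for $\log|f|$ on a circle of radius $1/\rho$ give $L(z,\bar z)\le C_3\rho/w(\nu)$. We apply \eqref{far} with $R=r$, and the Cauchy--Schwarz inequality on $I_r$:
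\[
|\mathbf v(z)-\mathbf v_0(z)|\le\sqrt{rL(z,\bar z)}\,\epsilon(r)+16C_2\Delta|\mathbf v(z)|\le2\Delta\sqrt{C_3/w(\nu)}+16C_2\Delta|\mathbf v(z)| .
\]
Since $16C_2\Delta\le\frac12$ and $w(\nu)=w_0(\nu)$, Proposition \ref{p33}(d) completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{t3}}

\begin{lemma}\label{l43}
Let $h_1$ be Lipschitz, with $h_1$ and $h_1'$ decaying faster than any power at $\pm\infty$. Replacing $Q_0$ by $Q_0+h_1$ in \eqref{theta} changes $\theta(\nu)$ by $\mathsf Hh_1(\nu)+o(1)$.
\end{lemma}

\begin{proof}
The function $Y$ changes by $Y_1(b)=\frac1\pi\int_{-\infty}^bh_1'(s)(b-s)^{-1/2}\d s$. This is $O(b^{-3/2})$ at $+\infty$, because $\int h_1'=0$. By \eqref{xi}, the endpoint $a$ moves by $o(1)$. Integration by parts gives
\[
\theta(\nu)=\int_\nu^a\frac{x-\xi(b)}{2\sqrt{b-\nu}}\,\d b,
\]
and the numerator is $O(a^{-3/2})$ between the old and the new endpoint. Up to $o(1)$, the change in $\theta(\nu)$ is therefore
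\[
-\int_\nu^a\frac{Y_1(b)\,\d b}{2\sqrt{b-\nu}}=-\frac1{2\pi}\int_{-\infty}^ah_1'(s)\log\frac{(\sqrt{a-s}+\sqrt{a-\nu})^2}{|s-\nu|}\,\d s .
\]
This tends to $\frac1{2\pi}\int h_1'(s)\log|s-\nu|\,\d s=\mathsf Hh_1(\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Suppose first that the hypotheses of Proposition \ref{p42} hold at every $\nu_j$, and put $\mathcal E'=\max_j\|h\|_{\nu_j}+\mathcal E$. We have $L(\nu,\nu)=[\mathbf v'(\nu),\mathbf v(\nu)]$, so Cauchy's estimate gives
\be\label{Ldiag}
L(\nu_j,\nu_j)=\frac{\rho(\nu_j)}{w(\nu_j)}(1+O(\mathcal E')),\qquad L(\nu_i,\nu_j)=O(1)\quad(i\ne j).
\ee
By \eqref{CD}, $u_1=a^{-1/4}v_1$ and $\pa_xu_1=a^{1/4}(v_2+(p-p_0)a^{-1/2}v_1)$. With \eqref{global}, this gives
\[
2u_1(\nu_j)\,\pa_xu_1(\nu_j)=\frac{\cos2\theta(\nu_j)+O(\mathcal E')}{\pi w(\nu_j)},\qquad u_1(\nu_i)\,\pa_xu_1(\nu_j)=O(1).
\]
Let $\mathsf L=(L(\nu_i,\nu_j))_{i,j}$ and $\varphi=(u_1(\nu_j))_j$. Since $\pa_x\mathsf L=\varphi\varphi^\top$ and $\pa_x^2=T\pa_X^2$, we have
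\[
T\bigl(V_\s(\un)-V_\s(\emptyset)\bigr)=\pa_x^2\log\det\mathsf L=2(\pa_x\varphi)^\top\mathsf L^{-1}\varphi-(\varphi^\top\mathsf L^{-1}\varphi)^2 .
\]
By \eqref{Ldiag}, $\mathsf L^{-1}$ is the inverse of the diagonal part of $\mathsf L$, up to $O(\varrho^{-2})$. This proves both formulas, with error $\mathcal E'$ and without the term $\mathsf Hh$. In particular it settles the case $h=0$. For $\alpha\le3/2$ we have $\varrho^3\lesssim N$ and $\varrho\lesssim a$, which gives the last assertion.

In general, fix $\epsilon>0$. There is $h_1\in C_c^\infty(\R)$ with
\[
|h_1|\le\sup|h|,\qquad h_1(\nu_j)=h(\nu_j),\qquad\|h-h_1\|_{\nu_j}\le\epsilon\quad\text{for all }j .
\]
To construct it, take $h_1$ constant on small intervals around the $\nu_j$, zero far away, and $L^2$-close to $h$ in between. The small scales are controlled by the Dini condition, and the large ones by the decay of $h$.

We apply the first part with the profile $Q_0+h_1$ and the remainder $h-h_1$. The bound $H=2\sup|h|$ does not depend on $\epsilon$. By \eqref{xi}, the new density at $\nu_j$ is still equivalent to $\varrho_*$. By Lemma \ref{l43}, the new phase is $\theta(\nu_j)+\mathsf Hh_1(\nu_j)+o(1)$, and $|\mathsf H(h-h_1)(\nu_j)|\lesssim\epsilon$. Letting $\epsilon\to0$ finishes the proof.
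\end{proof}

For Example \ref{ex}, apply Lemma \ref{l43} with $Q_0=\log(1+\e^{c\l})$ and $h_1=c\l_+-Q_0$. For the function $c\l_+$ we have $Y(b)=\frac{2c}\pi\sqrt{b_+}$, and the integral \eqref{theta} is elementary.

\section{General thinnings}\label{s5}

\subsection{Growth on the macroscopic scale}

We now assume only the hypotheses of Theorem \ref{t1}. We work along an arbitrary sequence of parameters in the relevant region, and pass to subsequences freely. First,
\be\label{big}
L(\l,\l)\to\infty\qquad\text{locally uniformly on }\R .
\ee
If $X/T\to-\infty$, this holds because $L(\l,\l)\ge K(\l,\l)\sim\frac1\pi\sqrt{|X|/T}$, by \eqref{extr} and $w\le1$. If $\liminf Q(\l)/\l>0$, then $w\le C(1+\e^{c\l})^{-1}$ for some $c,C>0$. In that case \eqref{big} follows from \eqref{extr} and from \eqref{Ldiag} for this larger weight. By \eqref{mono}, $\varrho_\s\to\infty$.

Multiply $\mathbf u$ by a real lower triangular matrix of determinant one, so that it becomes $(F,MF)^\top$ with $M(\i)=\i$. The function $M$ maps $\C_+$ into itself, and $L(z,\bar z)=|F(z)|^2\,\Im M(z)/\Im z$. Harnack's inequality for $\Im M$ and the identity $\|L(\cdot,\i)\|_w^2=L(\i,-\i)=|F(\i)|^2$ give
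\be\label{F}
\frac{|F(z)|^2}{C\br z^2}\le L(z,\bar z)\le\frac{C\br z^2|F(z)|^2}{(\Im z)^2},\qquad\int_\R\frac{F^2w}{1+\l^2}\,\d\l\le1 .
\ee
Let $\Lambda_n=\varrho_\s^{-1}\log|F|$, where $n$ indexes the sequence. This function is subharmonic in $\C$, harmonic in $\C_+$, and nondecreasing in $|\Im z|$, and $\Lambda_n(\i)=\pi$. By \eqref{mono}, \eqref{big} and \eqref{F}, it is eventually positive on each compact subset of $\C_+$. By Harnack's theorem, we may assume that $\Lambda_n$ converges locally uniformly in $\C_+$ to a positive harmonic function $\Lambda$. By monotonicity, the $\Lambda_n$ are locally bounded above in $\C$. We extend $\Lambda$ by $\Lambda(\bar z)=\Lambda(z)$.

\begin{lemma}\label{l51}
Let $I$ be a bounded open interval on which $Q$ is integrable.
\begin{itemize}
\item[(a)] $\Lambda$ extends continuously by $0$ to $I$, and $\Lambda_n\le\Lambda+o(1)$ uniformly on compact subsets of $\C_+\cup I$.
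\item[(b)] For each $\l\in I$ there are real $\l_n\to\l$ such that $\Lambda_n\ge\Lambda-o(1)$ uniformly on $\l_n+\i[-1,1]$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $2\log^+|F|\le F^2w+Q$, \eqref{F} gives $\int_I\Lambda_n^+\d\l\to0$. Apply the Poisson inequality in a half-disk based on $I$. In the limit, $\Lambda$ is at most a constant times the harmonic measure of the arc, so it vanishes continuously on $I$. The upper bound then follows from monotonicity in $\Im z$.

Suppose that $\Lambda_n\le-\delta<0$ on a fixed subinterval along a subsequence. The same inequality would make $\Lambda$ negative near that subinterval, which is impossible. So there are $\l_n\to\l$ with $\Lambda_n(\l_n)\ge-o(1)$. Monotonicity in $\Im z$ and the convergence in $\C_+$ give (b).
\end{proof}

Let $\nu$ be a regular point, and let $I\ni\nu$ be as in the lemma. By reflection and Hopf's lemma, there is $\kappa>0$ such that
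\be\label{kappa}
\Lambda(z)=\pi\kappa\,|\Im z|\,(1+O(|z-\nu|)).
\ee
If $Q$ is locally integrable on $\R$, then $\Lambda$ is a positive harmonic function in $\C_+$ vanishing on $\R$. In that case $\Lambda=\pi|\Im z|$ and $\kappa=1$. In this section we write $\rho=\kappa\varrho_\s$.

\subsection{Proof of Theorem \ref{t1}}

\begin{proposition}\label{p52}
We have $L(\nu,\nu)\sim\rho/w(\nu)$. The probability measures $L(\l,\nu)^2w(\l)\d\l/L(\nu,\nu)$ converge weakly to the point mass at $\nu$.
\end{proposition}

\begin{proof}
Note that $\nu$ is also a Lebesgue point of $w=\e^{-Q}$.

\emph{Lower bound.} Fix $\epsilon\in(0,1)$ and a small $\delta>0$. Let $\rho'=(1-\epsilon)\rho$ and
\[
f_0(z)=\frac{\sin\pi\rho'(z-\nu)}{\pi\rho'(z-\nu)}\,\e^{-\epsilon\rho(z-\nu)^2/\delta}.
\]
Let $\Gamma$ be the rectangle with vertices $\l_n^-\pm\i\delta$ and $\l_n^+\pm\i\delta$, where $\l_n^\pm\to\nu\pm\delta$ are given by Lemma \ref{l51}(b). On $\Gamma$ we have
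\[
\log|f_0|\le\rho\bigl(\pi|\Im z|-\epsilon\delta+o(1)\bigr),\qquad\log|F|\ge\rho\bigl(\pi|\Im z|-C\delta^2-o(1)\bigr).
\]
So $|f_0/F|\le\e^{-\epsilon\delta\rho/2}$ on $\Gamma$ if $\delta$ is small enough.

By \eqref{CD}, the zeros $\mu_k$ of $F$ are simple, and $F(z)/(z-\mu_k)$ is a multiple of $L(z,\mu_k)$. Hence the Lagrange interpolant
\[
f(z)=\sum_{\mu_k\text{ inside }\Gamma}\frac{f_0(\mu_k)F(z)}{F'(\mu_k)(z-\mu_k)}=f_0(z)1_{z\text{ inside }\Gamma}+\frac{F(z)}{2\pi\i}\oint_\Gamma\frac{f_0(\zeta)\,\d\zeta}{F(\zeta)(z-\zeta)}
\]
belongs to $\mathcal H$. For real $z$, the last term is at most
\[
C\e^{-\epsilon\delta\rho/2}\,|F(z)|\br z^{-1}\log\bigl(2+1/\mathrm{dist}(z,\Gamma)\bigr).
\]
On $[\nu-2\delta,\nu+2\delta]$ we have $|F|\le\e^{o(\rho)}$ by Lemma \ref{l51}(a), and elsewhere we use \eqref{F}. Thus this term is exponentially small, both at $\nu$ and in $L^2(w)$. So $f(\nu)\to1$, and Lebesgue's theorem for the Fej\'er kernel gives $\|f\|_w^2\le(w(\nu)+o(1))/\rho'$. By \eqref{extr}, letting $\epsilon\to0$,
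\be\label{low}
\liminf L(\nu,\nu)/\rho\ge1/w(\nu).
\ee

\emph{Upper bound.} Let $f=L(\cdot,\nu)/\sqrt{L(\nu,\nu)}$, so that $\|f\|_w=1$, and let $f_n(\zeta)=\rho^{-1/2}f(\nu+\zeta/\rho)$. Consider the subharmonic function $\log(|f|^2/\rho)-2\varrho_\s\Lambda$ in a small fixed upper half-disk centered at $\nu$. We apply the Poisson inequality at $z=\nu+\zeta/\rho$, for bounded $\zeta\in\C_+$.

On the arc, the function is at most $o(\rho)+2\log(1/\Im z)$, by \eqref{F} and Lemma \ref{l51}(a). The harmonic measure of the arc has density $O(1/\rho)$, so the arc contributes at most $o(1)$. On the diameter, the function is at most $\log(1+|f|^2w/\rho)+Q$. Harmonic measure there is dominated by the Poisson kernel of $\C_+$, which is at most $\rho/(\pi\Im\zeta)$. Jensen's inequality and \eqref{kappa} give
\[
\log|f_n(\zeta)|^2\le2\pi\Im\zeta+\log\Bigl(1+\frac1{\pi\Im\zeta}\Bigr)+P_n(\zeta)+o(1),
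\]
where $P_n(\zeta)$ is the Poisson integral of $Q1_I$ at $\nu+\zeta/\rho$.

Since $\nu$ is a Lebesgue point, $P_n\to Q(\nu)$ in $\C_+$. Being positive and harmonic, the $P_n$ are also bounded in $L^1_{\rm loc}(\overline{\C_+})$. By symmetry and subharmonicity, $(f_n)$ is a normal family, and any limit $f_\infty$ has exponential type at most $\pi$. The Lebesgue point property and $\|f\|_w=1$ give $w(\nu)\int_\R|f_\infty|^2\le1$. The Paley--Wiener theorem gives $|f_\infty(0)|^2\le\int_\R|f_\infty|^2$. Together with \eqref{low}, we obtain
\[
\frac1{w(\nu)}\le\lim\frac{L(\nu,\nu)}\rho=|f_\infty(0)|^2\le\int_\R|f_\infty|^2\le\frac1{w(\nu)}.
\]
So equality holds throughout. In particular, the mass of $f^2w\,\d\l$ on $|\l-\nu|\le R/\rho$ tends to $w(\nu)\int_{-R}^R|f_\infty|^2$, which tends to $1$ as $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
For $i\ne j$ we have $L(\nu_i,\nu_j)=\int L(\l,\nu_i)L(\l,\nu_j)w(\l)\d\l$. Split the integral at the midpoint of $\nu_i$ and $\nu_j$, and apply the Cauchy--Schwarz inequality to each piece. Proposition \ref{p52} gives $L(\nu_i,\nu_j)^2=o(L(\nu_i,\nu_i)L(\nu_j,\nu_j))$. By Proposition \ref{p21}, this proves \eqref{decor}. If $Q$ is locally integrable, then $\kappa=1$ and \eqref{newJ} follows. Every sequence of parameters has a subsequence along which these statements hold, so they hold in the full limit.
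\end{proof}

\subsection{Proof of Theorem \ref{t2}}

Fix a small $\epsilon>0$. We choose nonnegative profiles $Q_\pm$ vanishing on $(-\infty,0]$. In case (A) we take $Q_\pm=(c\pm\epsilon)\l^\alpha$ for large $\l$. In case (B) we take $Q_-=0$, and $Q_+=C\l^\alpha$ for large $\l$. Let $\varrho_*^\pm$ be the corresponding values of $\varrho_*$, so that $\varrho_*^\pm=(1+O(\epsilon))\varrho_*$. For some $B$ and $C$,
\[
Q_--C\le Q\le Q_++k,\qquad k:=Q1_{(-\infty,B)}\in L^1(\R).
\]

Let $\s_-=1-\e^{-Q_-}$. By \eqref{extr}, $\varrho_\s\ge\varrho_{\s_-}-O(1)$. Comparing Theorems \ref{t1} and \ref{t3} for $\s_-$ gives $\varrho_{\s_-}\sim\varrho_*^-$.

For the upper bound, we use Lemma \ref{hardy} with the profile $Q_+$. The harmonic measure of $\C\setminus(-\infty,a]$ at $z$ has density $\frac1\pi(a-s)^{-1/2}\,\Re\frac{\sqrt{z-a}}{z-s}$. For $z=\i$ and $s\le B$ this is uniformly bounded, so $P[k](\i)=O(1)$. Hence
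\[
2\pi\varrho_\s\le2\Re g(\i)+O(1)\sim2\pi\varrho_*^+ .
\]
Letting $\epsilon\to0$ gives $\varrho_\s\sim\varrho_*$. Remark \ref{r32} follows in the same way, with $Q_-=0$ and $Q_+=\epsilon\l^{3/2}$ for large $\l$.

For $\alpha=1$ we have $\kappa_1=2/\pi$, $t\sqrt{a_*}=\sqrt{xt}+O(1)$, and $\log a_*=\log x^2+O(\log(2+xt))$. Both errors are $o(\sqrt{xt}+\log x)$, which proves \eqref{lin}.

It remains to prove optimality. Consider the curve $x=K$ in case (A), or $xt=K$ in case (B), with $K$ large. On it $\varrho_*^+$ is bounded, so $\Re g$ is locally bounded uniformly in $t$. The positive harmonic functions $P[k]$ are bounded at $\i$, hence bounded in $L^1_{\rm loc}(\C)$. By Lemma \ref{hardy} and subharmonicity, $L(z,\bar z)$ is locally bounded on $\C$, uniformly along the curve. Since $\mathcal H$ increases with $x$, the same is true for all smaller $x$. So $J_\s(\un)/J_\s(\emptyset)$ is bounded there.

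By Cauchy's estimates, the derivatives of $L$ are locally bounded as well. Hence $\det(L(\nu_i,\nu_j))_{i,j=1}^2=O(|\nu_1-\nu_2|^2)$. On the curve, $L(\nu_1,\nu_1)\ge1$ for large $K$ by \eqref{big}, so $L(\nu_1,\nu_1)L(\nu_2,\nu_2)\ge\frac12$ when $\nu_2$ is close to $\nu_1$. The quotient of the two sides of \eqref{decor} is therefore at most $\frac12$ along the whole curve, once $|\nu_1-\nu_2|$ is small enough. \qed

\end{document}
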